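\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\caf}{\mathcal{F}}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\idd}{id}

\title{The flip map on Khovanov homology via a single half twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Yang proved that the flip map on the Khovanov complex over $\FF_2$ is chain homotopic to the identity. We give a short proof. We turn over the two halves of a diagram one after the other, so that a single half twist appears, and we observe that the homology of its bimodule is the arc algebra twisted by reflection. The argument uses no filtration, no homological perturbation, and no formula for a Reidemeister map. It also determines the flip map in Bar-Natan homology.
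\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The flip symmetry}

The Khovanov complex \cite{Kho00} is built from a link diagram, and a diagram can be viewed from either side of its plane. Comparing the two views gives a symmetry of the complex, which is attributed to Viro. Lipshitz and Sarkar used it in their study of ladybug matchings \cite[Proposition 6.5]{LS14}. Chen and Yang \cite{CY25} studied it as a counterpart of the conjugation symmetry behind involutive Heegaard Floer homology \cite{HM17}.

\begin{defn}
Let $D$ be a diagram of a link in $\RR^3$, and fix an axis in the plane of $D$. Rotating the link by $\pi$ about this axis produces the \emph{flip diagram} $D^*$. It is the reflection of $D$ in the axis, with every crossing changed.
\end{defn}

We work over $\FF=\FF_2$. Each resolution of $D^*$ is the reflection of the corresponding resolution of $D$. Carrying the labels of the circles along the reflection gives a chain isomorphism
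\[\eta\colon\CKh(D)\to\CKh(D^*).\]
The rotation is also an isotopy from $D^*$ to $D$. By functoriality \cite{Jac04,BN05,Kho06}, it induces a homotopy equivalence, well defined up to homotopy,
\[R\colon\CKh(D^*)\to\CKh(D).\]

\begin{defn}
The \emph{flip map} is $\kappa=R\circ\eta\colon\CKh(D)\to\CKh(D)$.
\end{defn}

Our purpose is to give a simpler proof of the main theorem of \cite{CY25}, which settled a folklore conjecture.

\begin{thm}[{\cite[Theorem 1.4]{CY25}}]\label{thm:main}
For every link diagram $D$, and for either sense of rotation, the flip map $\kappa$ is chain homotopic to the identity of $\CKh(D)$.
\end{thm}

Chen and Yang deduce from it that the transvergent and intravergent diagrams of a strongly invertible knot define the same involution on Khovanov homology.

\subsection{Strategy}

After a planar isotopy, $D$ consists of crossingless caps $\bar a$ on top of a tangle $T$, where $T$ is a braid closed off below by cups. We turn over the caps first and $T$ second:
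\[\bar a\,T\ \longrightarrow\ \bar a^*\Delta\,T\ \longrightarrow\ \bar a^*\,T^*.\]
Here $\Delta$ is a half twist. The homology of its complex of bimodules $\caf(\Delta)$ is generated freely, on either side, by a single homogeneous class $g$, and moving an element of the arc algebra past $g$ reflects it (Lemma \ref{lem:twist}). Thus $g\otimes w\mapsto\eta(w)$ defines an isomorphism $\caf(\Delta T)\to\caf(T^*)$ in the derived category. There is only one homogeneous isomorphism between these objects, so this is the map of the second step. The first step just inserts $g$, and the composite is therefore $\eta$.

The use of half twists to realize the flip, together with Khovanov's rigidity for tangle invariants \cite{Kho06}, is due to Chen and Yang, who adapted a bordered Floer argument of Alishahi--Truong--Zhang \cite{ATZ23}. They apply these tools one crossing at a time; see Section \ref{sec:comparison}. The closest precedent for Lemma \ref{lem:twist} is Rozansky's work on quasi-trivial tangles such as the full twist, which act trivially on crossingless matchings \cite[Theorem 7.17]{Roz10}; see also \cite{Wil21}. Recognizing an invertible complex of bimodules as an algebra automorphism is a familiar device in the theory of derived Picard groups \cite{RZ03}. We use no result from these papers other than \cite{Kho06}.

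\subsection*{Outline of the paper}

Section \ref{sec:bg} recalls standard facts about Khovanov's tangle invariants. Theorem \ref{thm:main} is proved in Section \ref{sec:flip}. Section \ref{sec:discussion} compares the two proofs and treats Bar-Natan homology.

\section{Background}\label{sec:bg}

\subsection{Conventions for Khovanov homology}

Let $V=\FF[X]/(X^2)$, with multiplication $m$ and comultiplication
\[\delta(1)=1\otimes X+X\otimes1,\qquad\delta(X)=X\otimes X.\]
The quantum degrees of $1$ and $X$ are $1$ and $-1$. The complex $\CKh(D)$ is the usual cube of resolutions, with a tensor factor $V$ for each circle and with $m$ and $\delta$ on the edges. We omit the overall grading shifts, so orientations play no role. A map is \emph{homogeneous} if it shifts the homological and quantum gradings by constants.

For a point $P$ of $D$ away from the crossings, let $X_P$ be the chain map that multiplies the label of the circle through $P$ by $X$. The following is well known; see \cite[Section 2]{HN13}.

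\begin{lem}\label{lem:dots}
If $P$ and $Q$ lie on the same strand of $D$, then $X_P\simeq X_Q$.
\end{lem}

\begin{proof}
We may assume that $P$ and $Q$ are on opposite sides of a single crossing $c$. Let $\theta$ apply the saddle map backwards along every edge of the cube belonging to $c$. It commutes with the edge maps of the other crossings, so at each vertex $d\theta+\theta d$ is the saddle at $c$ followed by its reverse. In either smoothing of $c$, the points $P$ and $Q$ lie on different arcs. If these arcs belong to different circles, the composite is $\delta m=X_P+X_Q$. Otherwise it is $m\delta=0=X_P+X_Q$.
\end{proof}

\subsection{Tangle invariants}

We follow \cite{Kho02,Kho06}. Fix $n\geq1$. The letters $a,b$ denote crossingless matchings of $2n$ points, drawn as cups, and $\bar a$ is $a$ drawn as caps. We write $ST$ for the tangle $S$ stacked on top of $T$. The \emph{arc algebra} is
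\[H=\bigoplus_{a,b}\CKh(\bar ab),\]
with multiplication given by saddles and with quantum grading lowered by $n$. It has orthogonal idempotents $e_a$ with sum $1$ and $e_aHe_b=\CKh(\bar ab)$.

Let $1_{ab}\in e_aHe_b$ label every circle by $1$, so that $e_a=1_{aa}$. Since $\FF=\FF_2$, this is the only nonzero element of top quantum degree in $e_aHe_b$. For $1\le i\le2n$, let $x_i\in H$ be the sum over $a$ of the labelings of $\bar aa$ with $X$ on the circle through the $i$th point and $1$ on the other circles.

For a tangle diagram $T$ with $2n$ endpoints at each of the top and bottom, $\caf(T)=\bigoplus_{a,b}\CKh(\bar aTb)$ is a complex of graded $H$-bimodules. If $T$ has endpoints only at the top, or only at the bottom, we close that side alone and get a complex of left, or right, modules. For example, $\caf(b)=He_b$ and $\caf(\bar a)=e_aH$. For a link diagram, $\caf(D)=\CKh(D)$. The element $x_i$ acts on the left by $X_P$ for the $i$th top endpoint $P$, and on the right by $X_Q$ for the $i$th bottom endpoint $Q$. In particular, the elements $1_{ab}$ and $x_i$ generate $H$.

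We quote two results. All tensor products of modules are over $H$.

\begin{lem}[{\cite[Proposition 3 and Theorem 1]{Kho02}}]\label{lem:glue}
The complex $\caf(T)$ is bounded, and its terms are projective as left modules and as right modules. There are canonical associative identifications $\caf(ST)=\caf(S)\otimes\caf(T)$.
\end{lem}

\begin{lem}[{\cite[Theorem 1]{Kho06}}]\label{lem:funct}
An isotopy of tangles from $T$ to $T'$ that fixes the endpoints induces a homogeneous homotopy equivalence $\caf(T)\to\caf(T')$ of complexes of (bi)modules. These maps respect composition of isotopies, and homotopic isotopies induce homotopic maps. An isotopy of one factor of $ST$ induces the tensor product of its map with the identity of the other factor.
\end{lem}

The next lemma is a form of Khovanov's rigidity principle \cite[Section 3]{Kho06}.

\begin{lem}\label{lem:rigid}
Let $T=\beta b$, where $\beta$ is a braid diagram. Any two homogeneous quasi-isomorphisms $N\to\caf(T)$ of complexes of graded left $H$-modules are equal in the derived category.
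\end{lem}

\begin{proof}
They differ by a homogeneous automorphism of $\caf(T)$. As $\caf(T)$ is a bounded complex of projectives, this is an automorphism in the homotopy category. Tensoring with $\caf(\beta)$ is an autoequivalence of the homotopy category, because tensoring with $\caf(\beta^{-1})$ inverts it up to a shift. It carries $He_b$ to $\caf(T)$. Finally, a homogeneous automorphism of $He_b$ fixes $e_b$, the top element of $e_bHe_b$, and so is the identity.
\end{proof}

\section{The flip map}\label{sec:flip}

Take the axis of the flip to be the vertical axis of the plane, and let $y$ be the height along it. We assume that $D$ is nonempty.

\begin{lem}\label{lem:position}
It suffices to prove Theorem \ref{thm:main} for diagrams $D=\bar a\beta b$, where $\beta$ is a braid diagram and $a,b$ are crossingless matchings.
\end{lem}

\begin{proof}
Mark all crossings of $D$, and one point on each component without crossings. By a planar isotopy, move the marked points onto a horizontal line and make all strands transverse to it. A thin strip around this line meets $D$ in a braid diagram. The parts above and below the strip have no crossings and no closed components, so they are crossingless matchings.

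Now let $j$ be the map induced by a planar isotopy, and $j^*$ the map induced by its reflection. Then $\eta j=j^*\eta$, since these maps only carry labels along. Also $Rj^*\simeq jR$, since performing the planar isotopy and the rotation simultaneously gives a homotopy between the two orders. Hence $\kappa j\simeq j\kappa$.
\end{proof}

Flipping makes sense for tangles as well. It takes the $i$th endpoint to the $i^*$th, where $i^*=2n+1-i$. Since reflection takes merges to merges and splits to splits, the maps $\eta$ for the diagrams $\bar ab$ form a graded algebra automorphism $h\mapsto h^*$ of $H$, with
\[1_{ab}^*=1_{a^*b^*},\qquad x_i^*=x_{i^*}.\]
For the same reason, if $T$ has endpoints only at the top, the maps $\eta$ for the diagrams $\bar aT$ form a chain isomorphism $\eta\colon\caf(T)\to\caf(T^*)$ with
\begin{equation}\label{eq:semilinear}
\eta(hw)=h^*\eta(w)\qquad(h\in H,\ w\in\caf(T)).
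\end{equation}

\begin{con}\label{con:flip}
Consider a link $\bar aT$ with $\bar a$ in the region $y\geq1$ and $T$ in the region $y\leq-1$, joined by $2n$ vertical segments in the plane, placed symmetrically about the axis. For $(s,t)\in[0,1]^2$, rotate each level of $y$ about the axis: through $\pi s$ for $y\geq1$, through $\pi t$ for $y\leq-1$, and through a smoothly varying convex combination of these angles in between. Choose the sense of rotation so that the diagonal $s=t$ induces $R^{-1}$.

At $(s,t)=(1,0)$ the segments form a half twist. Perturb the family slightly in the region $|y|<1$, independently of $a$ and $T$, so that this half twist projects to a braid diagram $\Delta$. Its strands join the $i$th bottom endpoint to the $i^*$th top endpoint.

The diagonal of the square is homotopic to the path $(0,0)\to(1,0)\to(1,1)$. The first edge fixes $T$, and is an isotopy from $\bar a$ to $\bar a^*\Delta$. The second fixes $\bar a^*$, and is an isotopy from $\Delta T$ to $T^*$. By Lemma \ref{lem:funct}, they induce homogeneous homotopy equivalences
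\[u_a\colon e_aH\to e_{a^*}\caf(\Delta),\qquad r_T\colon\caf(\Delta)\otimes\caf(T)\to\caf(T^*)\]
of complexes of right and left modules respectively, and $R^{-1}\simeq r_T\circ(u_a\otimes\idd)$. In terms of the cycle $z_a=u_a(e_a)$, this says that $R^{-1}$ is homotopic to the map
\begin{equation}\label{eq:R}
w\longmapsto r_T(z_a\otimes w),\qquad w\in e_a\caf(T)=\CKh(\bar aT).
\end{equation}
\end{con}

Let $M$ be the homology of $\caf(\Delta)$, a bigraded $H$-bimodule. Let $g_a\in e_{a^*}Me_a$ be the class of $z_a$, and put $g=\sum_ag_a$.

\begin{lem}\label{lem:twist}
The class $g$ is homogeneous, the map $h\mapsto gh$ is a bijection $H\to M$, and
\[gh=h^*g\qquad\text{for all }h\in H.\]
\end{lem}

\begin{proof}
On homology, $u_a$ is the isomorphism $e_aH\to e_{a^*}M$ given by $h\mapsto g_ah$. Summing over $a$ proves bijectivity. It also follows that $g_a1_{ab}$ is the only nonzero element of top quantum degree in $e_{a^*}Me_b$.

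On homology, the inverse of $r_b$ is a homogeneous isomorphism of left modules $He_{b^*}\to Me_b$. It maps $e_{a^*}He_{b^*}$ onto $e_{a^*}Me_b$, so it sends the top element $1_{a^*b^*}$ to the top element $g_a1_{ab}$. Taking $a=b$, we see that it sends $e_{b^*}$ to $g_b$. By linearity,
\[g_a1_{ab}=1_{a^*b^*}\,g_b\neq0.\]
Since $1_{ab}$ and $1_{a^*b^*}$ have the same degree, $g_a$ and $g_b$ have the same bidegree. Thus $g$ is homogeneous.

The displayed equation is the relation $gh=h^*g$ for $h=1_{ab}$. For $h=x_i$ the relation follows from Lemma \ref{lem:dots}, applied to the two ends of a strand of $\Delta$ in each diagram $\bar a\Delta b$. These elements generate $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:position}, we may take $D=\bar aT$ with $T=\beta b$. By Lemma \ref{lem:twist}, the formula
\[\widetilde\eta(g\otimes w)=\eta(w)\]
defines a homogeneous chain isomorphism $\widetilde\eta\colon M\otimes\caf(T)\to\caf(T^*)$. It is left $H$-linear by \eqref{eq:semilinear}, because $h^*g\otimes w=g\otimes hw$.

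The same lemma shows that $M=gH$ lies in a single homological degree $\ell$. Let $Z\subset\caf(\Delta)$ be the subcomplex of bimodules consisting of all chains of degree less than $\ell$ and the cycles of degree $\ell$. The inclusion $\iota\colon Z\to\caf(\Delta)$ and the projection $p\colon Z\to M$ are quasi-isomorphisms. They remain so after tensoring with the bounded complex of projectives $\caf(T)$. Hence all four arrows in
\[
\begin{tikzcd}[column sep=large]
Z\otimes\caf(T)\ar[r,"\iota\otimes\idd"]\ar[d,"p\otimes\idd"'] & \caf(\Delta)\otimes\caf(T)\ar[d,"r_T"]\\
M\otimes\caf(T)\ar[r,"\widetilde\eta"] & \caf(T^*)
\end{tikzcd}
\]
are homogeneous quasi-isomorphisms of complexes of left $H$-modules. Since $T^*=\beta^*b^*$, Lemma \ref{lem:rigid} shows that the square commutes in the derived category.

Now forget the action of $H$. The cycle $z_a$ lies in $Z$, so we may precompose the square with the chain map
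\[\CKh(D)=e_a\caf(T)\longrightarrow Z\otimes\caf(T),\qquad w\longmapsto z_a\otimes w.\]
Both routes land in the summand $e_{a^*}\caf(T^*)=\CKh(D^*)$. The upper route gives $R^{-1}$, by \eqref{eq:R}. The lower route gives $\eta$, since $p(z_a)\otimes w=ge_a\otimes w=g\otimes w$. So $R^{-1}$ and $\eta$ agree in the derived category of $\FF$-vector spaces, which means that they are chain homotopic. Therefore $\kappa=R\circ\eta\simeq\idd$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to the proof of Chen and Yang}\label{sec:comparison}

Both proofs rest on gluing, functoriality and rigidity for tangle invariants. In \cite{CY25}, the diagram is first changed into a plat closure, which requires the compatibility of $\kappa$ with Reidemeister moves. A canceling pair of half twists is then inserted on each side of every crossing. At each crossing, very strong deformation retracts and homological perturbation replace the isotopy map by a filtered one \cite[Lemma 4.5]{CY25}. A degree argument shows that the resulting map preserves the vertices of the cube, and these are handled by a separate analysis of unlinks.

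In Section \ref{sec:flip}, the diagram is changed only by a planar isotopy, and the crossings of $D$ are never resolved or treated individually. The perturbation and filtration arguments are replaced by the truncation $Z$, which is available because $\caf(\Delta)$ has homology in one degree. The analysis of unlinks is replaced by checking $gh=h^*g$ on generators of $H$.

\subsection{The Bar-Natan deformation}

Replace $V$ by the Frobenius algebra $\FF[U][X]/(X^2+UX)$ over $\FF[U]$, where $U$ has quantum degree $-2$, $\delta(1)=1\otimes X+X\otimes1+U(1\otimes1)$, and $\delta(X)=X\otimes X$. Lemmas \ref{lem:glue} and \ref{lem:funct} hold for this theory too, by Bar-Natan's local construction \cite{BN05}. The substitution $X\mapsto X+U$ is an involution of the Frobenius algebra. Applying it to all circles gives an involution $\sigma$ of every complex considered above, compatible with the actions of $H$. Our proof recovers \cite[Proposition 7.2]{CY25}, and shows that $\sigma$ arises from a parity count in the half twist.

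\begin{prop}
On the Bar-Natan complex of any link diagram, $\kappa\simeq\sigma$ over $\FF[U]$.
\end{prop}

\begin{proof}
The element $1_{ab}$ is still the only nonzero element of top degree in $e_aHe_b$, so Lemma \ref{lem:rigid} is unchanged. Lemma \ref{lem:position} still applies, as $\sigma$ commutes with planar isotopies. In the proof of Lemma \ref{lem:dots}, we now have $\delta m=X_P+X_Q+U$ and $m\delta=U$. Thus $X_P\simeq X_Q+U$ across one crossing. Each strand of $\Delta$ crosses each of the other $2n-1$ strands an odd number of times, so $gx_i=(x_{i^*}+U)g$. The relation in Lemma \ref{lem:twist} therefore becomes $gh=\sigma(h)^*g$.

Now set $\widetilde\eta(g\otimes w)=\eta\sigma(w)$ in the proof of Theorem \ref{thm:main}. It shows that $R^{-1}$ and $\eta\sigma$ agree in the derived category of $\FF[U]$-modules. They are maps between bounded complexes of free modules, so they are homotopic. Hence $\kappa\simeq\sigma^{-1}=\sigma$.
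\end{proof}

\end{document}
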